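\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3.5cm,vmargin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\dd{\mathrm{d}}

\begin{document}

\title{Large Hamiltonian commutators from three shears}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Khanevsky's theorem that Hofer's norm is unbounded on commutators for surfaces of positive genus and their products. The proof compares three shears of the torus composed in the two cyclic orders. It applies to the product of such a surface with any closed weakly exact symplectic manifold.
\end{abstract}

\maketitle

\section{Introduction and results}

D. McDuff and L. Polterovich asked whether the commutators in the Hamiltonian group of a closed symplectic manifold form a bounded set in Hofer's metric. M. Khanevsky \cite{Kh} showed that they do not for surfaces of positive genus and for certain products. The purpose of this note is to give a simpler proof of his theorem, in the following form.

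\begin{thm}\label{T:main}
Let $(\Sigma,\omega)$ be a closed surface of positive genus, and let $(N,\omega')$ be a closed symplectic manifold, possibly a point, such that $\omega'$ vanishes on $\pi_2(N)$. Then there are autonomous Hamiltonian flows $f_t,g_t$ on $(\Sigma\times N,\omega\oplus\omega')$ and a constant $\delta>0$ such that
\[
  \|[f_t,g_t]\|\geq\delta t\qquad\text{for all } t\geq1 .
\]
\end{thm}

In \cite[Theorem 1]{Kh} the factor $N$ is either a torus or contains transverse closed Lagrangians $K_1,K_2$ such that $\omega'$ vanishes on $\pi_2(N,K_1\cup K_2)$. Theorem~\ref{T:main} covers both cases: a torus has $\pi_2=0$, and the map $\pi_2(N)\to\pi_2(N,K_1\cup K_2)$ preserves symplectic area.

\medskip

From Floer theory we need only the existence of the standard action selector, that is, the spectral invariant of the fundamental class. The terms in the statement are recalled in Section~\ref{S:def}.

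\begin{thm}[M. Schwarz]\label{T:sel}
Let $M$ be a closed weakly exact symplectic manifold. One can assign a real number $c(H)$ to every Hamiltonian $H:M\times[0,1]\to\RR$ so that:
\begin{enumerate}
\item[(a)] $c(H)$ is the action of a contractible $1$-periodic orbit of $H$;
\item[(b)] $|c(H)-c(H')|\leq\int_0^1\max_M|H_s-H'_s|\,\dd s$;
\item[(c)] $c(H)=c(H')$ if $H$ and $H'$ have the same mean and the same time-one map;
\item[(d)] if $H$ is autonomous, then $c(tH)=t\max H$ for all sufficiently small $t\geq0$.
\end{enumerate}
\end{thm}

Schwarz \cite{Sch} assumes in addition that $c_1$ vanishes on $\pi_2(M)$. This assumption is not needed: see \cite{FGS,Oh} for (a) and (b), and \cite{McD} (the discussion preceding Theorem 1.1 and the proposition quoted there) for (c). Property (d) is, up to sign conventions, a special case of \cite[Proposition 4.1]{Ush}, since for small $t$ the flow of $tH$ has no nonconstant closed orbits of period at most one.

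The idea of the proof is as follows. Let $f_t,g_t,k_t$ be a vertical, a horizontal and a diagonal shear of the torus. The Hofer distance between $k_tg_tf_t$ and $k_tf_tg_t$ is $\|[f_t,g_t]\|$. The contractible orbits of both compositions are triangles, traversed counterclockwise for the first and clockwise for the second. For this reason $c/t$ increases with $t$ for the first composition and decreases for the second. The two ratios have the same limit at $t=0$, so the two values of $c$ move apart linearly. We never have to find out which orbit is selected.

The use of a vertical and a horizontal shear, and the passage to higher genus by a connected sum, are taken from \cite{Kh}. The lower bound there comes from Usher's estimate for the separation energy of two Lagrangians, a case-by-case classification of the lunes between two sheared curves, and a study of holomorphic strips in products. The third shear replaces all of this. Differentiating a spectral invariant along branches of the action spectrum is a familiar device; see for instance \cite[Section 3]{HLS} and \cite[Section 5.2]{Ta}. In genus at least two, large commutators also result from the free subgroups of asymptotic cones constructed in \cite{AG,Ch} by means of Floer homology of eggbeater maps. The sphere was treated recently by Polterovich and Shelukhin \cite{PS}, using Floer theory in a symmetric product.

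\medskip

Section~\ref{S:def} fixes conventions, and Section~\ref{S:con} contains the proof of Theorem~\ref{T:main}.

\section{Definitions}\label{S:def}

All manifolds are connected. A closed symplectic manifold $(M,\Omega)$ is \emph{weakly exact} if $\Omega$ vanishes on $\pi_2(M)$. A Hamiltonian $H:M\times[0,1]\to\RR$, with $H_s=H(\cdot,s)$, generates the flow of the vector field $X_s$ given by $\Omega(X_s,\cdot)=-\dd H_s$. The \emph{mean} of $H$ is its average over $M\times[0,1]$ with respect to the symplectic volume. The \emph{action} of a contractible $1$-periodic orbit $\gamma$ is
\[
  \int_0^1H_s(\gamma(s))\,\dd s-\int_{D^2}u^*\Omega ,
\]
where $u:D^2\to M$ is a disk bounded by $\gamma$. By weak exactness the choice of $u$ does not matter. These are the conventions of \cite{FGS}.

The \emph{Hofer norm} $\|\phi\|$ is the infimum of $\int_0^1(\max H_s-\min H_s)\,\dd s$ over all $H$ with time-one map $\phi$. We write $[f,g]=f^{-1}g^{-1}fg$. The following consequence of Theorem~\ref{T:sel} is standard.

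\begin{lem}\label{L:hofer}
If $H,H'$ have the same mean and time-one maps $\phi,\phi'$, then $|c(H)-c(H')|\leq\|\phi^{-1}\phi'\|$.
\end{lem}

\begin{proof}
Let $E$ generate $\phi^{-1}\phi'$. After adding a function of time, each $E_s$ has zero average, so that $\max|E_s|\leq\max E_s-\min E_s$. If $\phi_s$ is the flow of $H$, then $H_s+E_s\circ\phi_s^{-1}$ has the same mean and time-one map as $H'$. Apply (c) and (b), and take the infimum over $E$.
\end{proof}

\section{Construction}\label{S:con}

We begin with the torus $T^2=\RR^2/\ZZ^2$ and the form $\dd x\wedge\dd y$. Let $\eta:\RR\to[0,1]$ be the smooth $1$-periodic bump function given by
\[
  \eta(x)=\exp\Big(\frac{-u^2}{1-u^2}\Big),\quad u=3x-\tfrac32,\qquad\text{for } \tfrac16<x<\tfrac56,
\]
and by $\eta=0$ on $[-\frac16,\frac16]$. Its only critical values are $0$ and $1$. Also, $\eta''$ has finitely many zeros in $(\frac16,\frac56)$, because $\eta''/\eta$ is a nonzero rational function there. Put
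\[
  F=\eta(x),\qquad G=\eta(y),\qquad K=\eta(-x-y),
\]
and let $f_t,g_t,k_t$ be the flows of these functions. Their lifts to $\RR^2$ move a point $(x,y)$ along straight lines, with the constant velocities
\begin{equation}\label{E:vel}
  \eta'(x)\,(0,1),\qquad\eta'(y)\,(-1,0),\qquad\eta'(-x-y)\,(1,-1)
\end{equation}
respectively. The number $m=\max(F+G+K)$ satisfies
\[
  2<m<3 .
\]
Indeed, the sum equals $3e^{-1/3}>2$ at $(\frac13,\frac13)$, while $F=G=1$ only at $(\frac12,\frac12)$, where $K=0$.

\begin{prop}\label{P:torus}
On $T^2$ there is $\delta>0$ such that $\|[f_t,g_t]\|\geq\delta t$ for all $t\geq1$.
\end{prop}

\begin{proof}
\underline{Step I:} We introduce the two compositions. Choose smooth functions $\beta_1(s),\beta_2(s),\beta_3(s)\geq0$ of integral one, supported in the first, second and last third of $(0,1)$. Set
\[
  H^+=\beta_1F+\beta_2G+\beta_3K,\qquad H^-=\beta_1G+\beta_2F+\beta_3K,
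\]
and $\lambda_\pm(t)=c(tH^\pm)/t$ for $t>0$. By (b), the functions $\lambda_\pm$ are locally Lipschitz. The Hamiltonians $tH^+$ and $tH^-$ have the same mean, and their time-one maps are $k_tg_tf_t$ and $k_tf_tg_t$. Lemma~\ref{L:hofer} gives
\begin{equation}\label{E:bound}
  \|[f_t,g_t]\|\geq t\,\big(\lambda_+(t)-\lambda_-(t)\big).
\end{equation}
The path $s\mapsto k_{st}g_{st}f_{st}$ is generated by
\[
  t\,(K+G\circ k_{-st}+F\circ g_{-st}\circ k_{-st})=t\,(F+G+K)+O(t^2),
\]
a Hamiltonian with the same mean and time-one map as $tH^+$. Hence $c(tH^+)=tm+O(t^2)$ as $t\to0$, by (b), (c) and (d). The same argument applies to $H^-$, so
\begin{equation}\label{E:start}
  \lim_{t\to0}\lambda_+(t)=\lim_{t\to0}\lambda_-(t)=m .
\end{equation}

\medskip

\underline{Step II:} We compute the actions. For $p=(x,y,z)\in\RR^3$ and $t>0$ put
\[
  P(p)=\eta(x)+\eta(y)+\eta(z),\qquad q(p)=x+y+z,\qquad S^\pm_t=P\mp\frac{q^2}{2t}.
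\]
The critical points of $S_t^\pm$ are the solutions of
\begin{equation}\label{E:crit}
  t\eta'(x)=t\eta'(y)=t\eta'(z)=\pm q .
\end{equation}
We claim that
\begin{equation}\label{E:spec}
  \lambda_\pm(t)\ \text{is a critical value of}\ S^\pm_t\ \text{for every}\ t>0.
\end{equation}

A contractible $1$-periodic orbit of $tH^\pm$ lifts to a triangle in $\RR^2$, possibly reduced to a point. Let $(x,y)$ be the vertex between its first two sides. The sum of the two coordinates is constant on the third side; call it $-z$. By \eqref{E:vel}, the three sides add up to zero only if $t\eta'(x)$, $t\eta'(y)$ and $t\eta'(z)$ have a common value $a$. The vertices, in order, are then
\[
\begin{array}{llll}
  (x,y-a),&(x,y),&(x-a,y)&\quad\text{for } H^+,\\[2pt]
  (x+a,y),&(x,y),&(x,y+a)&\quad\text{for } H^-.
\end{array}
\]
Thus $a=\pm q(p)$ for $p=(x,y,z)$, so $p$ solves \eqref{E:crit}, and the signed area of the triangle is $\pm q(p)^2/2$. Each of $F,G,K$ is constant along its own side, so the action is $tP(p)\mp q(p)^2/2=tS^\pm_t(p)$. Now \eqref{E:spec} follows from (a).

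\medskip

\underline{Step III:} We differentiate $\lambda_\pm$. Fix the sign. By a \emph{branch} we mean a smooth curve $p(t)$, defined on an open interval in $(0,\infty)$, such that $p(t)$ is a critical point of $S_t^\pm$ for each $t$. Along a branch
\begin{equation}\label{E:branch}
  \frac{\dd}{\dd t}\,S_t^\pm(p(t))=\frac{\partial S^\pm_t}{\partial t}(p(t))=\pm\frac{q(p(t))^2}{2t^2}.
\end{equation}
We first find countably many branches which, for almost every $t$, account for all critical values of $S^\pm_t$.

At a critical point with $q=0$ the derivative $\eta'$ vanishes at $x$, $y$ and $z$. Such a point is critical for every $t$, with value $P\in\{0,1,2,3\}$. So at most four constant branches account for these values.

A critical point with $q\neq0$ lies in the set
\[
  Z=\{(x,y,z):\eta'(x)=\eta'(y)=\eta'(z)\neq0\},
\]
and a point $p\in Z$ is critical for $S^\pm_t$ exactly when $t$ equals $\tau(p)=\pm q(p)/\eta'(x)$. The set $\{\eta'\neq0\}\subset\RR$ consists of countably many zeros of $\eta''$ and countably many open intervals on which $\eta'$ has a smooth inverse. Hence $Z$ is a union of countably many points and countably many smooth arcs, each arc being parametrized by the common value of $\eta'$. Discard these points, and also the critical points of $\tau$ on the arcs. By Sard's theorem in one variable, the values of $\tau$ on the discarded set have measure zero. What remains of $Z\cap\{\tau>0\}$ is a countable union of arcs on which $\tau$ is a coordinate. Parametrized by $t=\tau$, they are the required branches.

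Denote all these branches by $p_j$. By \eqref{E:spec}, the sets $E_j=\{t:\lambda_\pm(t)=S^\pm_t(p_j(t))\}$ cover almost all of $(0,\infty)$. Each $E_j$ has at most countably many isolated points, and the locally Lipschitz function $\lambda_\pm$ is differentiable almost everywhere. At a non-isolated point of $E_j$ its derivative, if it exists, must agree with \eqref{E:branch}. So for almost every $t$ there is a critical point $p$ of $S_t^\pm$ with
\begin{equation}\label{E:der}
  \lambda_\pm(t)=P(p)\mp\frac{q(p)^2}{2t},\qquad\lambda_\pm'(t)=\pm\frac{q(p)^2}{2t^2}.
\end{equation}

\medskip

\underline{Step IV:} A locally Lipschitz function is the integral of its derivative. Hence, by \eqref{E:der}, $\lambda_+$ is nondecreasing and $\lambda_-$ is nonincreasing. If $q(p)=0$ in \eqref{E:der}, then $\lambda_\pm(t)=P(p)$ is an integer. This is impossible for small $t$, by \eqref{E:start} and because $2<m<3$. So both functions are strictly monotone near $0$, and $\lambda_+(1)>m>\lambda_-(1)$. For $t\geq1$ the estimate \eqref{E:bound} now gives the proposition with $\delta=\lambda_+(1)-\lambda_-(1)$.
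\end{proof}

We turn to $M=\Sigma\times N$ as in Theorem~\ref{T:main}. It is weakly exact, since $\pi_2(\Sigma)=0$. Multiplying the symplectic form by a positive constant multiplies all Hofer norms by that constant, so we may assume that $\Sigma$ has area one. The functions $F,G,K$ vanish near a small closed disk $D\subset T^2$ centered at the origin. By Moser's theorem we may identify $\Sigma$ either with $T^2$, or with the union of $W=T^2\setminus D$ and a surface of positive genus glued in place of $D$. Extend $F,G,K$ by zero from $W$ to $\Sigma$ and pull them back to $M$. We keep the notation for these functions and their flows. The next statement completes the proof of Theorem~\ref{T:main}.

\begin{prop}\label{P:prod}
On $M$ there is $\delta>0$ such that $\|[f_t,g_t]\|\geq\delta t$ for all $t\geq1$.
\end{prop}

\begin{proof}
Step I holds on $M$ as it stands, with the same $m$. Steps III and IV use only Step I and \eqref{E:spec}. So it suffices to check that the action of every contractible $1$-periodic orbit of $tH^\pm$ in $M$ is also the action of such an orbit in $T^2$.

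The orbit has the form $(\gamma,n)$, where $n\in N$ is constant and $\gamma$ is contractible in $\Sigma$. We compute its action using a disk in $\Sigma\times\{n\}$. This settles the case $\Sigma=T^2$. In higher genus, if $\gamma$ meets $\Sigma\setminus W$, then it is constant and has action zero, like the constant orbit at the origin of $T^2$. Otherwise $\gamma\subset W$. The map $\pi_1(W)\to\pi_1(\Sigma)$ is injective, since by van Kampen's theorem $\pi_1(\Sigma)$ is an amalgamated free product with $\pi_1(W)$ as a factor. So $\gamma$ bounds a disk in $W\subset T^2$, and it is a contractible orbit in $T^2$ with the same action.
\end{proof}

\begin{rem}
With $\Sigma$ of area one, the same formulas give $\|[f_t,g_t]\|\geq t-o(t)$. By (b) we have $|\lambda_\pm|\leq3$, so $\lambda_\pm$ has a limit $l_\pm$ as $t\to\infty$. At the points $p$ in \eqref{E:der} we then have $q=O(\sqrt t)$. By \eqref{E:crit}, the values $\eta'(x),\eta'(y),\eta'(z)$ tend to zero, and hence so does the distance from $P(p)$ to $\ZZ$. Since $|\lambda_\pm'(t)|=|P(p)-\lambda_\pm(t)|/t$ is integrable at infinity, $l_\pm$ must be integers. Thus $l_+=3$ and $l_-\leq2$.

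This is the slope of the explicit bound $\min(t,s)-1$ that Khanevsky obtains for the commutators $[f_t,g_s]$ of his shears. That bound, which he proves for a class of factors $N$ defined in terms of holomorphic curves, is not part of \cite[Theorem 1]{Kh}, and we do not reprove it.
\end{rem}

\end{document}
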